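# Hadronisation of the heavy jet mass across the phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear hadronisation corrections to event shapes are currently described by a dipole coefficient multiplying a universal anomalous scaling factor. In the two-jet region, the coefficient for the heavy jet mass is taken to be half that for the thrust. We show that this misses a term of the same order, caused by soft gluon jets that lose energy across the plane separating the hemispheres. With three partons, the two-jet limit of the coefficient is $1-2C_A/(\pi C_F)\simeq-0.43$ rather than $1$. We resum the new term at leading logarithmic accuracy with full colour. The result is elementary for $n_f=0$ and lies between two elementary functions otherwise. The resummed shift is negative throughout $\sqrt{\Lambda/Q}\ll\rho\ll1$. We match it to the three-jet region.

## 1 Introduction

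Determinations of the strong coupling from $e^+e^-$ event shapes are limited by hadronisation corrections of order $\Lambda/Q$. Analytic treatments attribute these to a very soft gluon, the *gluer*, whose emission shifts the perturbative distribution [1,2]. For a back-to-back $q\bar q$ pair, the shift of the heavy jet mass $\rho=M_H^2/Q^2$ is half that of $\tau=1-T$. The same ratio follows from shape functions [3] and survives multiple soft-collinear emissions [4]. It is the two-jet input of recent fits [5].

This picture has since been extended in two directions. First, the shift was computed for three-parton states [6,7]. Ref. [7] evaluated it numerically for the heavy jet mass, and found that it behaves very differently from the two-jet prediction. Second, soft wide-angle gluons were found to give the shift an anomalous dimension [8]. This exponentiates at large $N_c$ [9]. It is also the anomalous dimension of a BFKL light-ray operator [10], now known at two loops [11].

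Banfi and El-Menoufi [12] combined the two developments into one expression covering the two- and three-jet regions. They worked it out for the thrust and proposed it as a framework for global event shapes. Their all-order evolution at finite $N_c$ was conjectured. In all of these treatments the evolution amounts to

$$
\langle\delta V\rangle=\frac{\Omega(\mu)}{Q}\,\zeta_V ,\qquad 
\Omega(\mu)=\Omega(\mu_I)\exp\left[\gamma\, C_A\int_{\mu_I}^{\mu}\frac{dk}{k}\frac{\alpha_s(k)}{\pi}\right],\qquad \gamma=4(\ln2-1). \tag{1.1}
$$

Here $\mu_I$ is the infrared matching scale and $\mu\sim VQ$. In the two-jet region of ref. [12], a wide-angle gluon corrects $\zeta_T=2$ by a finite integral over its rapidity, without a large logarithm.

For the heavy jet mass that integral diverges. A gluon jet at a small angle $\theta$ from the hemisphere boundary sends an energy of order $\Lambda/\theta$ across it. This is the planar counterpart of the $1/R$ correction to a jet's momentum [13]. The transfer cancels in the thrust, but it lowers the mass of the heavier hemisphere. The integral over $\theta$ gives a logarithm as large as the one in the perturbative distribution.

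With $L=\ln(1/\rho)$, our three-parton result for $\rho\to0$ is

$$
\frac{\rho}{\sigma}\frac{d\sigma}{d\rho}\,\zeta_H=\frac{\alpha_s}{2\pi}\left[C_F(4L-3)+C_A\left(-\frac8\pi\ln\frac8\rho+\frac{32}{\pi}+8\ln2-12\right)+o(1)\right]. \tag{1.2}
$$

Hence $\zeta_H\to1-2C_A/(\pi C_F)$. Our main result is the resummation of this effect:

$$
\langle\delta\rho\rangle=\frac{\Omega(\rho Q)}{Q}\left(1-\frac{B}{R'}\right),\qquad
B=\frac{4\alpha_s(\rho Q)}{\pi^2}\int_{\mu_0}^{\rho Q}\frac{d\mu}{\mu}\,\frac{\Omega(\mu)}{\Omega(\rho Q)}\,\bar C\big(R',y(\mu)\big), \tag{1.3}
$$

where

$$
R'=\frac{4C_F}{\pi}\int_{\rho Q}^{\sqrt\rho\,Q}\frac{dk}{k}\,\alpha_s(k),\qquad 
y(\mu)=\int_\mu^{\rho Q}\frac{dk}{k}\frac{\alpha_s(k)}{\pi},\qquad 
\mu_0=\max(\rho^2Q,\mu_I). \tag{1.4}
$$

The function $\bar C$ is a mean colour charge, fixed by eqs. (5.5) and (5.9). It obeys

$$
C_F+(C_A-C_F)\,e^{-n_fy/3}\;\le\;\bar C\;\le\;C_A . \tag{1.5}
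$$

No new non-perturbative parameter enters at this accuracy. For $n_f\le11$ and $N_c=3$ it follows that

$$
\zeta_H=1-\frac{B}{R'}\;\le\;1-\frac{2C_A}{\pi C_F}\,\frac{\ln(\rho Q/\mu_0)}{\ln(1/\rho)} . \tag{1.6}
$$

Earlier two-jet treatments correspond to $B=0$. To our knowledge, neither the limit (1.2) nor its resummation has been given before.

We work in the gluer model of refs. [6,7,9,12], with massless final-state particles. Eq. (1.2) is an asymptotic expansion within that model. Eq. (1.3) uses, in addition, the standard factorisation of strongly ordered soft and collinear emissions. It keeps all powers of $\alpha_sL$ and $\alpha_s\ln(\rho Q/\mu_I)$, and drops terms with a further factor of $\alpha_s$.

Section 2 sets up the dipole calculation, and section 3 recovers eq. (1.1) at finite $N_c$. Section 4 derives eq. (1.2) and section 5 derives eqs. (1.3)–(1.6). Section 6 contains the matching. Two appendices give the algebra.

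## 2 Non-perturbative shift from a colour dipole

Suppose that adding a soft massless momentum $k$ changes an observable by $f(k)/Q$, with $f$ homogeneous of degree one. A gluer emitted by the dipole $(ij)$ has momentum $\kappa\hat k$, where

$$
\hat k=e^{\eta}\hat p_i+e^{-\eta}\hat p_j+e_\phi ,\qquad \hat p_{i,j}=\frac{p_{i,j}}{\sqrt{2p_i\cdot p_j}},
$$

and $e_\phi$ is a unit vector transverse to the dipole. The two ends supply the longitudinal components, and the transverse recoil averages to zero. The dipole coefficient is

$$
\zeta_{ij}[f]=\int d\eta\int\frac{d\phi}{2\pi}\Big[f(\hat k)-e^{\eta}f(\hat p_i)-e^{-\eta}f(\hat p_j)\Big], \tag{2.1}
$$

with the azimuthal integral done first. It vanishes if $f$ is linear in $k$. A partonic state at the scale $\mu_I$ receives the correction

$$
\langle\delta V\rangle=\frac{\Omega(\mu_I)}{Q}\langle\mathbf Z\rangle,\qquad 
\mathbf Z=-\frac{1}{2C_F}\sum_{i\ne j}\mathbf T_i\cdot\mathbf T_j\,\zeta_{ij}. \tag{2.2}
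$$

Take the thrust axis along $z$ and let $k^\pm=E\pm k_z$. Up to relative corrections of order $\rho$, the normalised squared hemisphere masses $\rho_1$ and $\rho_2$ have weights

$$
f_1=k^-\,\Theta(k_z),\qquad f_2=k^+\,\Theta(-k_z). \tag{2.3}
$$

Their sum is the thrust weight, which is continuous. Each weight separately jumps by $E$ at the boundary.

It is convenient to use stereographic coordinates,

$$
k(w)=(1+|w|^2,\;2\,\mathrm{Re}\,w,\;2\,\mathrm{Im}\,w,\;1-|w|^2),\qquad F(w)=f(k(w)).
$$

Hemisphere 1 is the disc $|w|<1$. If $p_j$ points to $w=\infty$, then $\hat k=\tfrac12e^\eta k(w)$ with $|w-w_i|=e^{-\eta}$. Eq. (2.1) becomes

$$
\zeta_{i\infty}=\frac{1}{4\pi}\int d^2w\;\frac{F(w)-F(w_i)-|w-w_i|^2F_\infty}{|w-w_i|^3},\qquad F_\infty=\lim_{w\to\infty}\frac{F(w)}{|w|^2}. \tag{2.4}
$$

Now place parton $i$ in hemisphere 1 at an angle $\theta\ll1$ from the boundary, far from all other partons. Near $w_i$ the boundary is a straight line, across which $F_1$ drops from 2 to 0. Since

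$$
\int_{x>\theta}\frac{dx\,dx'}{(x^2+x'^2)^{3/2}}=\frac2\theta ,
$$

each dipole attached to $i$ gives $\zeta_{ij}[f_1]\simeq-\zeta_{ij}[f_2]\simeq-1/(\pi\theta)$. This term comes from gluers collinear to $i$, so it does not depend on $j$. Colour conservation, $\sum_{j\neq i}\mathbf T_i\cdot\mathbf T_j=-C_i$, then shows that the mean energy passed to hemisphere 2 is

$$
\frac{C_i}{C_F}\,\frac{\Omega(\mu_I)}{\pi\theta}. \tag{2.5}
$$

The angle $\theta$ cannot be arbitrarily small. The thrust partition maximises the hemisphere momentum $|\vec P_1|\le Q/2$. Removing a particle therefore gives $|\vec P_1-\vec k|\le|\vec P_1|$, which implies

$$
\sin\theta\ge E/Q. \tag{2.6}
$$

## 3 Recovery of the anomalous dimension at finite $N_c$

We need eq. (1.1) for the surroundings of a quark or gluon jet, with full colour. The ingredients are known from the relation between soft-gluon and BFKL evolution [10,14]. We assemble them here for an arbitrary number of partons.

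Let $\mathbf Z_n(\mu)$ be the operator (2.2) for $n$ partons, dressed by all soft gluons between $\mu_I$ and $\mu$. If those gluons are too soft to affect the measurement, it obeys [14]

$$
\frac{d\mathbf Z_n}{d\ln\mu}=\frac{\alpha_s}{\pi}\int\frac{d^2n_k}{4\pi}\sum_{l\neq m}W_{lm}\left[\tfrac12\{\mathbf T_l\cdot\mathbf T_m,\mathbf Z_n\}-\mathbf T_l^b\,(\mathbf Z_{n+1})_{bc}\,\mathbf T_m^c\right]. \tag{3.1}
$$

Here $W_{lm}=n_l\cdot n_m/(n_l\cdot n_k\;n_m\cdot n_k)$ and $n_i=p_i/E_i$. Coulomb phases drop out, because they are proportional to the identity for massless outgoing partons.

Appendix A shows that eq. (3.1) preserves the form (2.2), with coefficients $z_{ij}(\mu)$ satisfying

$$
\frac{dz_{ij}}{d\ln\mu}=\frac{C_A\alpha_s}{\pi}\int\frac{d^2n_k}{4\pi}\,W_{ij}\,(z_{ik}+z_{kj}-z_{ij}). \tag{3.2}
$$

It also shows that $\zeta_{ij}[f]$ is an eigenfunction of this kernel, with eigenvalue $\gamma$, for every twice continuously differentiable $f$. Therefore

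$$
\Omega(\mu_I)\,\mathbf Z_n(\mu)=\Omega(\mu)\,\mathbf Z_n(\mu_I). \tag{3.3}
$$

This is the finite-$N_c$ exponentiation conjectured in ref. [12].

The weights (2.3) have a step, which needs separate attention. For a gluon that does not affect the measurement, the probability density is smooth across the boundary. The step may then be smeared symmetrically over a width that is sent to zero at the end. This assigns a principal value to the odd pole (2.5), and eq. (3.3) continues to hold.

The argument fails for a gluon with energy of order $\rho Q$. The measurement depends on which side such a gluon lies, so the two sides of the pole no longer cancel.

## 4 The two-jet limit of the three-parton shift

For a $q\bar qg$ state, eq. (2.2) reads

$$
\langle\mathbf Z\rangle=\zeta_{q\bar q}+\frac{C_A}{2C_F}\,g,\qquad g=\zeta_{qg}+\zeta_{g\bar q}-\zeta_{q\bar q}.
$$

As $\rho\to0$, the first term tends to 1 and multiplies the leading-order distribution, $\frac{\alpha_s}{2\pi}C_F(4L-3)$. The second term vanishes when the gluon is collinear to a quark. Configurations with a soft quark are power suppressed. It is thus enough to compute $g$ for a soft gluon.

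Put the quark at $w=0$, the antiquark at $w=\infty$, and the gluon at $|w|=r=e^{-\eta}<1$. Hemisphere 1 is then the heavy one. We use

$$
\int\frac{d\phi}{2\pi}\,|1-re^{i\phi}|^{-3}=\sum_{n\ge0}h_nr^{2n},\qquad h_n=\left[\frac{(3/2)_n}{n!}\right]^2 .
$$

Because linear weights do not contribute, we may replace $f_1$ by $-k^-\Theta(-k_z)$. The $g\bar q$ dipole follows directly from eq. (2.4). The $qg$ dipole follows after the reflection $w\to1/\bar w$. Integrating term by term gives

$$
\begin{aligned}
\zeta_{g\bar q}[f_1]&=1-\sum_{n\ge1}\frac{h_nr^{2n}}{2n-1}, &\qquad \zeta_{qg}[f_1]&=-\sum_{n\ge0}\frac{h_nr^{2n+3}}{2n+2},\\
\zeta_{g\bar q}[f_2]&=1+\sum_{n\ge1}\frac{h_nr^{2n}}{2n+1}, & \zeta_{qg}[f_2]&=\sum_{n\ge0}\frac{h_nr^{2n+3}}{2n+4}.
\end{aligned} \tag{4.1}
$$

Write $g_{1,2}=g[f_{1,2}]$. Both functions fall as $e^{-2\eta}$ at large rapidity. Since $h_n\simeq4n/\pi$ at large $n$, they behave as $\mp2/(\pi\eta)$ near the boundary, in agreement with eq. (2.5).

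The gluon changes hemisphere where $x_q=x_{\bar q}$, with $x_i=2E_i/Q$. At that point $E_g\simeq\rho Q$, and the gluon's rapidity relative to the thrust axis is $\eta\simeq\rho$. This saturates eq. (2.6). The integrals, evaluated in appendix B, are

$$
\begin{aligned}
\int_\rho^\infty d\eta\,g_1&=-\frac2\pi\ln\frac8\rho+\frac8\pi+2\ln2-3+o(1),\\
\int_\rho^\infty d\eta\,g_2&=+\frac2\pi\ln\frac8\rho-\frac8\pi+2\ln2-1+o(1).
\end{aligned} \tag{4.2}
$$

The emission density is $(2C_F\alpha_s/\pi)\,d\eta\,d\rho/\rho$, and the two hemispheres contribute equally. The $C_A$ term is therefore $\frac{\alpha_s}{2\pi}\,4C_A\int d\eta\,g_1$, which gives eq. (1.2).

The two lines of eq. (4.2) add up to $4\ln2-4=\gamma$. Their sum thus reproduces the thrust constant $16(\ln2-1)C_A$ of ref. [12], obtained there by a different method.

## 5 Arbitrary number of soft and collinear emissions

Let $\Sigma(\rho_1,\rho_2)$ be the probability that the hemisphere masses lie below $\rho_1$ and $\rho_2$. We take $\rho_1\sim\rho_2\sim\rho\ll1$, so that there are no large non-global logarithms. The heavy-jet-mass cumulant is $\Sigma_H(\rho)=\Sigma(\rho,\rho)$, and its shift is defined by $\delta\Sigma_H=-\langle\delta\rho\rangle\,d\Sigma_H/d\rho$.

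We treat the combinations $\delta\rho_1\pm\delta\rho_2$ separately. Perturbative gluons fall into three classes.

- Gluons with $k_t\gg\rho Q$ are allowed only at large rapidity. By eq. (4.1), their effect on $\mathbf Z$ is exponentially small in the rapidity.
- Gluons with energy far below $\rho Q$ do not affect the measurement, and eq. (3.3) applies to them.
- A wide-angle gluon with energy of order $\rho Q$ costs a factor $\alpha_s(\rho Q)$, with no logarithm from its energy integral.

For the sum, $g_1+g_2$ is integrable, so the last class is subleading. One obtains $\langle\delta\rho_1+\delta\rho_2\rangle=2\Omega(\rho Q)/Q$, as for the thrust.

For the difference, the second class multiplies $\zeta_{q\bar q}[f_1-f_2]=0$. The last class is now leading, because $g_1-g_2\simeq-4/(\pi\eta)$ supplies a logarithm. There is only one gluer, so only one such logarithm is available. A second wide-angle gluon of comparable energy is therefore subleading, unless it is collinear to the first.

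It follows that

$$
\delta\Sigma=-\frac{\Omega(\rho Q)}{Q}\,(\partial_1+\partial_2)\Sigma+\delta\Sigma_B,\qquad \partial_i=\frac{\partial}{\partial\rho_i}, \tag{5.1}
$$

where $\delta\Sigma_B$ comes from a single gluon *jet* near the boundary.

### 5.1 One subjet near the boundary

Consider energy transfers over an angular distance $\theta\ll1$. Resolve the jet into subjets of size $\theta$, by retaining only the branchings at larger angles. Such branchings generate powers of $\alpha_s\ln(1/\theta)$, as for small-radius jets [15].

Suppose subjet $j$, with energy $E_j$, lies at a distance $\theta$ from the boundary. The other subjets are much further away. Having a second one at a comparable distance costs a factor $\alpha_s$ without a logarithm. By coherence, subjet $j$ and the rest of the event act as a two-parton colour singlet.

The soft gluons that modify the transfer are emitted at angles of order $\theta$, with $\mu_I<k_t\ll E_j\theta$. They are too soft to affect the measurement. Eqs. (2.5) and (3.3) then give the dressed transfer

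$$
\mathcal E_j=\frac{C_j}{C_F}\,\frac{\Omega(E_j\theta)}{\pi\theta}. \tag{5.2}
$$

We show below that each subjet enters with a weight that vanishes with its energy fraction. We can therefore set $E_j\sim\rho Q$ inside logarithms and define $\mu=\rho Q\,\theta$.

Two conditions bound $\theta$ from below. Eq. (2.6) requires $\theta\gtrsim\rho$, and eq. (5.2) requires $\mu\gtrsim\mu_I$. Together they give $\mu>\mu_0$.

When the second condition is the stronger one, smaller angles are non-perturbative. That region has probability of order $\alpha_s\mu_I/(\rho Q)$ and can move an energy of at most order $\rho Q$. It contributes at order $\alpha_s\mu_I$ without a logarithm, which is beyond our accuracy.

### 5.2 The sum over subjets

Let the jet have energy $xQ$, with a fraction $u$ in hemisphere 1. Averaging over the remaining radiation gives the probability $\Sigma(\rho_1-ux,\rho_2-\bar ux)$, where $\bar u=1-u$. Moving an energy $\mathcal E$ from hemisphere 1 to hemisphere 2 acts on this as $(\mathcal E/Q)(\partial_1-\partial_2)$. We define

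$$
G(u)=\int\frac{dx}{x}\,(\partial_1-\partial_2)\,\Sigma(\rho_1-ux,\rho_2-\bar ux). \tag{5.3}
$$

Only differences of $G$ will appear, and these converge at $x\to0$.

Order the subjets along the normal to the boundary, starting on the side of hemisphere 1. Subjet $j$ then occupies an interval $[u_{j-1},u_j]$ of cumulative energy fraction, and these intervals tile $[0,1]$.

The jet is uniformly distributed in rapidity. As it is translated, each subjet lies at a distance $\theta$ from the boundary twice:

- When the subjet is in hemisphere 1, the fraction on that side is $u_j$ and the transfer is $+\mathcal E_j$.
- When it is in hemisphere 2, the fraction is $u_{j-1}$ and the transfer is $-\mathcal E_j$.

Using the density $(2C_F\alpha_s/\pi)\,d\eta\,dx/x$, we find

$$
\begin{aligned}
\delta\Sigma_B&=\frac{2\alpha_s(\rho Q)}{\pi^2Q}\int_{\mu_0}^{\rho Q}\frac{d\mu}{\mu}\,\Omega(\mu)\,\Big\langle\sum_jC_j\,\big[G(u_j)-G(u_{j-1})\big]\Big\rangle\\
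&=\frac{2\alpha_s(\rho Q)}{\pi^2Q}\int_{\mu_0}^{\rho Q}\frac{d\mu}{\mu}\,\Omega(\mu)\int_0^1du\;c_g\big(u,y(\mu)\big)\,G'(u).
\end{aligned} \tag{5.4}
$$

Here $c_i(u,y)$ is the mean Casimir of the subjet whose interval contains $u$, in a jet initiated by parton $i$. A soft subjet has a short interval. This justifies the scale choice made above and excludes double logarithms.

If all subjets had the same Casimir, the sum in eq. (5.4) would telescope. Collinear branching therefore matters only through changes of parton species.

To obtain $c_i$, consider the branching with the largest angle. It cuts $[0,1]$ into two intervals, which are then subdivided independently. The two orderings of the daughters are equally likely. This remains true with spin correlations, which are invariant under $\phi\to\phi+\pi$ for each branching. Thus

$$
\partial_yc_i(u)=\frac12\sum_{(jk)}\int_0^1dz\,P_{ji}(z)\left[\Theta(z-u)\,c_j\!\left(\frac uz\right)+\Theta(u-z)\,c_k\!\left(\frac{u-z}{1-z}\right)-c_i(u)\right], \tag{5.5}
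$$

with $c_i(u,0)=C_i$. The sum runs over ordered pairs of daughter species, and the unregularised kernels are

$$
\begin{aligned}
P_{gg}&=2C_A\left[\frac{z}{1-z}+\frac{1-z}{z}+z(1-z)\right], &\qquad P_{qg}&=n_f\left[z^2+(1-z)^2\right],\\
P_{qq}&=C_F\,\frac{1+z^2}{1-z}, & P_{gq}(z)&=P_{qq}(1-z).
\end{aligned}
$$

The bracket in eq. (5.5) vanishes at the soft poles.

We can bound $c_g$ without solving this equation. Fix $u$ and follow the parton whose interval contains it. A branching $g\to gg$ leaves that parton a gluon. A branching $g\to q\bar q$ occurs at the rate $\frac12\int dz\,P_{qg}=n_f/3$, whatever the value of $u$. With probability $e^{-n_fy/3}$ none occurs, and the Casimir is $C_A$. Otherwise it is $C_F$ or $C_A$. Hence

$$
C_F+(C_A-C_F)\,e^{-n_fy/3}\le c_g(u,y)\le C_A . \tag{5.6}
$$

The lower bound is exact through $O(y)$, since a return to a gluon needs a second branching.

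Eq. (5.4) takes a simple form for the Laplace transform $S=\langle e^{-\nu_1\rho_1-\nu_2\rho_2}\rangle$, with $\nu_1\sim\nu_2\sim1/\rho$:

$$
\frac{\delta S}{S}=-\frac{\Omega(\rho Q)}{Q}(\nu_1+\nu_2)-\frac{2\alpha_s(\rho Q)}{\pi^2Q}\int_{\mu_0}^{\rho Q}\frac{d\mu}{\mu}\,\Omega(\mu)\int_0^1du\;c_g(u,y)\,\frac{(\nu_1-\nu_2)^2}{u\nu_1+\bar u\nu_2}. \tag{5.7}
$$

For $n_f=0$, the last integral equals $C_A(\nu_1-\nu_2)\ln(\nu_1/\nu_2)$. The new term vanishes for the thrust, where $\nu_1=\nu_2$.

Convolution with a shape function of finite first moment gives a $1/Q$ term linear in $\nu_1$ and $\nu_2$. No such function can reproduce eq. (5.7).

### 5.3 The heavy jet mass

The NLL distribution factorises into two hemisphere distributions [16]. To our accuracy,

$$
\Sigma\big(\rho(1-x_1),\rho(1-x_2)\big)=\Sigma_H(\rho)\,(1-x_1)^a(1-x_2)^a,\qquad a=R'/2 .
$$

Eq. (5.3) then gives $G=\Phi_a\Sigma_H/\rho$, where

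$$
\Phi_a(u)=a\,(2u-1)\int_0^{1/\max(u,\bar u)}dx\,\big[(1-ux)(1-\bar ux)\big]^{a-1}.
$$

This function is odd under $u\leftrightarrow\bar u$. For $u>1/2$, set $s=\bar u/u$ and change variable to $v=(1-ux)/(1-\bar ux)$. The result is

$$
\Phi_a(u)=a\int_0^1dv\;v^{a-1}\left(\frac{1-s}{1-sv}\right)^{2a}. \tag{5.8}
$$

The integrand decreases with $s$, and $\Phi_a=1$ at $s=0$. So $\Phi_a$ rises monotonically from $-1$ to $1$, and $\frac12\Phi_a'$ is a probability density on $[0,1]$. We define

$$
\bar C(R',y)=\frac12\int_0^1du\;\Phi'_{R'/2}(u)\,c_g(u,y). \tag{5.9}
$$

Eqs. (5.1) and (5.4) become

$$
\delta\Sigma_H=-\frac{\Omega(\rho Q)}{\rho Q}\,(R'-B)\,\Sigma_H .
$$

Dividing by $-d\Sigma_H/d\rho=-R'\Sigma_H/\rho$ gives eq. (1.3). Averaging eq. (5.6) gives eq. (1.5).

The remaining integral is elementary with the one-loop coupling. Let

$$
b_0=\frac{11C_A-2n_f}{3},\qquad p=-\frac{2\gamma C_A}{b_0},\qquad \lambda=\frac{\alpha_s(\mu_0)}{\alpha_s(\rho Q)},\qquad J(p)=\frac{\lambda^{p-1}-1}{p-1}.
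$$

Then

$$
\frac{8}{\pi b_0}\left[C_F\,J(p)+(C_A-C_F)\,J\!\left(p-\frac{2n_f}{3b_0}\right)\right]\le B\le\frac{8C_A}{\pi b_0}\,J(p). \tag{5.10}
$$

The two sides coincide for $n_f=0$. For $n_f=5$ and $\lambda\le2$ they differ by less than 8%.

To derive eq. (1.6), note that $\Omega(\mu)/\Omega(\rho Q)=e^{|\gamma|C_Ay}$ and $\bar C\ge C_Ae^{-n_fy/3}$. For $N_c=3$ and $n_f\le11$ we have $|\gamma|C_A>n_f/3$, so the product of the two is at least $C_A$. Therefore

$$
B\ge\frac{4C_A\,\alpha_s(\rho Q)}{\pi^2}\ln\frac{\rho Q}{\mu_0},\qquad R'\le\frac{2C_F\,\alpha_s(\rho Q)}{\pi}\,L ,
$$

where the second inequality holds because the coupling decreases with the scale. Their ratio gives eq. (1.6).

When $\rho^2Q\ge\mu_I$, this reads $\zeta_H\le1-2C_A/(\pi C_F)<0$. Higher orders thus make the coefficient more negative than its three-parton limit. The conventional value $\zeta_H=1$ is recovered only for $\rho Q\to\mu_I$, where the description by a shift ends.

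## 6 Matching

For $\mu_0=\rho^2Q$ and $\alpha_s=\alpha_s(\rho Q)$, the resummed result expands as

$$
B=\frac{4C_A\alpha_sL}{\pi^2}+\frac{2\alpha_s^2L^2}{\pi^3}\left[4(1-\ln2)\,C_A^2-\frac{n_f}{3}(C_A-C_F)\right]+O(\alpha_s^3L^3). \tag{6.1}
$$

The first term agrees with the logarithm in eq. (1.2). The second is a prediction that a four-parton calculation can test.

In the three-jet region, eq. (2.6) keeps energetic partons away from the boundary. Eq. (3.3) then applies without modification. The shift is the three-parton coefficient of ref. [7] times $\Omega(Q)/Q$.

The two regions are joined by

$$
\frac{\rho}{\sigma}\frac{d\sigma}{d\rho}\,\langle\delta\rho\rangle=\frac{\Omega(\rho Q)}{Q}\,\Sigma_H(\rho)\,\big[R'-B+\Delta(\rho)\big], \tag{6.2}
$$

where

$$
\Delta(\rho)=\left[\frac{\rho}{\sigma}\frac{d\sigma}{d\rho}\,\zeta_H\right]_{\rm LO}-\frac{\alpha_s}{2\pi}\left(4C_F-\frac{8C_A}{\pi}\right)L .
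$$

By eq. (1.2), the remainder has the finite limit

$$
\Delta(0)=\frac{\alpha_s}{2\pi}\left[-3C_F+C_A\left(\frac{32-24\ln2}{\pi}+8\ln2-12\right)\right]. \tag{6.3}
$$

Eq. (6.2) is leading-logarithmic at small $\rho$ and leading-order at large $\rho$. Modified logarithms can be used near the kinematic endpoint, as in ref. [12].

The three-parton coefficient includes all angles down to $\theta\sim\rho$. Its expansion in the gluer momentum is valid there only if $\rho\gg\sqrt{\mu_I/Q}$. For $Q=M_Z$ and $\mu_I=2$ GeV, this scale is about $0.15$, which lies within the range used in fits. Below it, eq. (6.2) retains the correct logarithm through $\mu_0$, but the constant (6.3) receives a non-perturbative contribution.

## 7 Conclusions

The universal anomalous dimension describes soft gluons that the measurement does not see. For the heavy jet mass there is a second leading effect, from measured gluon jets near the hemisphere boundary. We have computed it with three partons, including the constant term, and resummed it with full colour. It changes the two-jet shift at leading order and reverses its sign for $\sqrt{\mu_I/Q}\ll\rho\ll1$. It also shows why the three-parton coefficient does not approach the conventional two-jet value.

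Joint fits of the thrust and the heavy jet mass that impose a two-jet ratio of one half omit this term. We have not estimated its effect on $\alpha_s$. The logarithms are modest at LEP energies, so such an estimate needs the terms of relative order $\alpha_s$. It also needs the non-perturbative boundary constant and hadron-mass effects [17].

## Appendix A: Colour algebra and the eigenvalue

**Closure.** Take $\mathbf Z_n=-\sum_{i\ne j}z_{ij}\,\mathbf T_i\cdot\mathbf T_j$, dropping the overall normalisation. With the additional gluon,

$$
(\mathbf Z_{n+1})_{bc}=\mathbf Z_n\,\delta_{bc}-2\sum_iz_{ik}\,\mathbf T_i^a\,(-if^{abc}).
$$

The terms of eq. (3.1) containing $\mathbf Z_n$ combine into $\frac12\sum_{l\ne m}W_{lm}[\mathbf T_l^b,[\mathbf T_m^b,\mathbf Z_n]]$. Acting on $X=\mathbf T_i\cdot\mathbf T_j$, only $\{l,m\}=\{i,j\}$ contributes, and $[\mathbf T_i^b,[\mathbf T_j^b,X]]=-C_AX$. This gives the term $-z_{ij}$ in eq. (3.2).

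The remaining piece is

$$
2\sum_iz_{ik}\sum_{l\ne m}W_{lm}\,(-if^{abc})\,\mathbf T_l^b\,\mathbf T_i^a\,\mathbf T_m^c .
$$

Terms with $l,m\ne i$ cancel by antisymmetry. Using $f^{abc}\mathbf T^a\mathbf T^b=\frac i2C_A\mathbf T^c$, the cases $l=i$ and $m=i$ each contribute $-\frac12C_A\sum_{j\ne i}W_{ij}\,\mathbf T_i\cdot\mathbf T_j$ to the inner sum. Symmetrising in $i$ and $j$ gives $z_{ik}+z_{kj}$.

**Eigenvalue.** Let $\xi_{ij}=(w_i-w_j)/[(w-w_i)(w-w_j)]$. We first show that

$$
\zeta_{ij}[f]=-\frac1\pi\int d^2w\;\partial_{\bar w}^2F\;\frac{\xi_{ij}^2}{|\xi_{ij}|}. \tag{A.1}
$$

Consider a Lorentz transformation, which acts on $w$ as a Möbius map with $dw'/dw=D^{-2}$. The factors $d^2w$, $\partial^2_{\bar w}F$ and $\xi^2/|\xi|$ are multiplied by $|D|^{-4}$, $\bar D^3/D$ and $D^3/\bar D$ respectively. Both sides of eq. (A.1) are therefore invariant, and we may set $w_i=0$, $w_j=\infty$.

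Let $\bar f(\eta)$ be the azimuthal average of $f(\hat k)$. In polar coordinates the right-hand side is $\int d\eta\,H$, with $H=(1-\partial_\eta^2)\bar f$. The function $H$ is integrable when $f$ is twice continuously differentiable. Solving for $\bar f$, with its behaviour at $\eta\to\pm\infty$ fixed by the continuity of $f$, gives

$$
\bar f(\eta)=\frac12\int d\eta'\,e^{-|\eta-\eta'|}H(\eta')+e^{\eta}f(\hat p_i)+e^{-\eta}f(\hat p_j).
$$

Eq. (2.1) then also equals $\int d\eta\,H$, which proves eq. (A.1).

In stereographic coordinates, the kernel of eq. (3.2) is the BFKL dipole kernel,

$$
\frac{d^2n_k}{4\pi}\,W_{ij}=\frac{d^2w_k}{2\pi}\,\frac{|w_i-w_j|^2}{|w_i-w_k|^2\,|w_k-w_j|^2}.
$$

Its eigenfunctions are $\xi^{(1+n)/2+i\nu}\,\bar\xi^{(1-n)/2+i\nu}$, with eigenvalues $2\psi(1)-2\,\mathrm{Re}\,\psi\big(\tfrac{1+|n|}{2}+i\nu\big)$ [18]. The function $\xi^2/|\xi|$ has $n=2$ and $\nu=0$. Its eigenvalue is $2\psi(1)-2\psi(3/2)=\gamma$.

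The integrals over $w$ and $w_k$ may be interchanged. By covariance, the $w_k$ integral of the modulus of the subtracted integrand is a constant times $|\xi_{ij}|$. Sending $w\to\infty$ shows that the constant is finite, and $|\xi_{ij}\,\partial^2_{\bar w}F|$ is integrable over $w$.

## Appendix B: The rapidity integrals

Let $\beta_n=[(1/2)_n/n!]^2$, so that $h_n=(2n+1)^2\beta_n=(2n+2)^2\beta_{n+1}$. Integrate eq. (4.1) term by term and shift the index in the odd series. Up to terms that vanish with $\rho$,

$$
\begin{aligned}
\int_\rho^\infty d\eta\,g_1&=-\sum_{n\ge1}\beta_n\left[2e^{-2n\rho}-\frac1{2n}-\frac1{2n+1}+\frac4{2n-1}\right],\\
\int_\rho^\infty d\eta\,g_2&=\sum_{n\ge1}\beta_n\left[2e^{-2n\rho}+\frac1{2n}+\frac1{2n+1}-\frac4{2n+2}\right].
\end{aligned}
$$

The complete elliptic integrals have the expansions

$$
\frac2\pi K(k)=\sum_{n\ge0}\beta_nk^{2n},\qquad \frac2\pi E(k)=-\sum_{n\ge0}\frac{\beta_nk^{2n}}{2n-1}.
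$$

We use $K\simeq\ln(4/\sqrt{1-k^2})$ near $k=1$, the value $E(1)=1$, and the standard integrals

$$
\int_0^1kK\,dk=1,\qquad \int_0^1K\,dk=2\mathsf G,\qquad \int_0^1\Big(K-\frac\pi2\Big)\frac{dk}{k}=\pi\ln2-2\mathsf G,
$$

where $\mathsf G$ is Catalan's constant. These give

$$
\begin{aligned}
\sum_{n\ge1}\beta_ne^{-2n\rho}&=\frac1\pi\ln\frac8\rho-1+o(1), &\qquad \sum_{n\ge1}\beta_n\Big(\frac1{2n}+\frac1{2n+1}\Big)&=2\ln2-1,\\
\sum_{n\ge1}\frac{\beta_n}{2n-1}&=1-\frac2\pi, & \sum_{n\ge1}\frac{\beta_n}{2n+2}&=\frac2\pi-\frac12 .
\end{aligned}
$$

Substitution yields eq. (4.2).

## References

1. Yu. L. Dokshitzer and B. R. Webber, hep-ph/9504219 and hep-ph/9704298.
2. Yu. L. Dokshitzer, A. Lucenti, G. Marchesini and G. P. Salam, hep-ph/9802381.
3. G. P. Korchemsky and G. Sterman, hep-ph/9902341.
4. A. Banfi, B. K. El-Menoufi and R. Wood, arXiv:2303.01534.
5. M. A. Benitez et al., arXiv:2502.12253.
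6. F. Caola et al., arXiv:2108.08897 and arXiv:2204.02247.
7. P. Nason and G. Zanderighi, arXiv:2301.03607 and arXiv:2501.18173.
8. M. Dasgupta and F. Hounat, arXiv:2411.16867.
9. C. Farren-Colloty, J. Helliwell, R. Patel, G. P. Salam and S. Zanoli, arXiv:2507.18696.
10. H. Chen and Y. Li, arXiv:2604.11967; C.-H. Chang, H. Chen, D. Simmons-Duffin and H. X. Zhu, arXiv:2506.06431.
11. H. Chen, W.-L. Ju, T.-Z. Yang, Z.-H. Zhang and H. X. Zhu, arXiv:2612.27318.
12. A. Banfi and B. K. El-Menoufi, *Characterising hadronisation across the phase space*, arXiv:2511.17708.
13. M. Dasgupta, L. Magnea and G. P. Salam, arXiv:0712.3014.
14. H. Weigert, hep-ph/0312050; S. Caron-Huot, arXiv:1501.03754.
15. M. Dasgupta, F. Dreyer, G. P. Salam and G. Soyez, arXiv:1411.5182.
16. S. Catani, L. Trentadue, G. Turnock and B. R. Webber, Nucl. Phys. B 407 (1993) 3.
17. G. P. Salam and D. Wicke, hep-ph/0102343.
18. L. N. Lipatov, Sov. Phys. JETP 63 (1986) 904, and hep-ph/9610276.
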